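\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\fH}{\mathfrak H}
\newcommand{\e}{\mathbf e}
\newcommand{\tp}[1]{{}^t\!#1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Isogenies and ample classes on the perfect compactification of $A_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $A_g$ be the coarse moduli space of principally polarized abelian
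varieties of dimension $g$, and let $A_g^F$ be its first Voronoi, or
perfect cone, compactification. Write $M$ for the class of modular forms
of weight $1$ and $D$ for the reduced boundary. The purpose of this paper
is to give a short proof of the following theorem of Shepherd-Barron
\cite{SB1}.

\begin{theorem}\label{main}
Over $\Z$, and over every field, the class $aM-D$ on $A_g^F$ is ample
exactly when $a>12$ and nef exactly when $a\ge12$.
\end{theorem}

The necessity of these bounds can be seen on a single curve, and $aM-D$ is
ample for $a\gg0$ because of the way in which $A_g^F$ is built. So the
problem is to bring $a$ down to $12$. We do this by means of the next
result, where a class is called \emph{semi-ample} if some positive
multiple of it has no base points.

\begin{theorem}\label{step}
Suppose that $a\in\Q$, that $aM-D$ is semi-ample over $\Z$ and that $N$ is
an odd prime. Then $(12+a/N)M-D$ is semi-ample over $\Z[1/N]$.
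\end{theorem}

The sections that are required come from the products
\[
F(N\tau)^{N^{g-1}}\prod_{w\in\{0,\dots,N-1\}^g}
\theta_{(u,\,v+w/N)}(\tau)^{24m},
\]
where $F$ is a section of $m(aM-D)$ and $(u,v)$ is a rational
characteristic. The first factor vanishes to high order along some of the
boundary divisors at level $N$, and the theta constants vanish along the
others.

Weissauer \cite{W} showed that, over $\C$, the cusp forms of slope
$12+\varepsilon$ have no common zero in $A_g$. Building on this, Hulek
\cite{H} found the nef cone for $g\le3$, and Hulek and Sankaran \cite{HS}
found it for $g=4$ and for Mumford's partial compactification. The idea of
multiplying theta constants with evenly spread characteristics, so that
$1/12$ appears as a mean square, belongs to this line of work. The descent
to level $1$ by symmetric functions is also a familiar device. What we
have not found in the literature is the use of the factor $F(N\tau)$ to
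reach the points of the boundary.

For general $g$ we know of two earlier proofs, the original one and a
streamlined version in \cite{SB2}. Each first frees $12M-D$ of base points
on the partial compactification, using Kummer varieties, a separate
construction in characteristic $2$ and the Picard number of $A_g^F$. Each
then moves a negative curve into a minimal boundary stratum by a torus
action, describes the closure of that stratum in codimension $1$ (on this
point see Remark \ref{A7}) and computes the restriction of $D$ to it. None
of these steps occurs here. There is no induction on $g$, all
characteristics are treated together, and the perfect cones enter only
through the facts that $D$ is irreducible and that $aM-D$ is ample for
$a\gg0$. We have nothing to add on the semi-ampleness of $12M-D$ itself,
for which see \cite{SB2}.

\section{Modular forms on the first Voronoi compactification}

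Put $X=A_g^F$, over $\Z$, and $\e(x)=\exp(2\pi ix)$. The group
$\Gamma=Sp_{2g}(\Z)$ acts on the Siegel space $\fH_g$. For a function $f$
of weight $k$ and
$\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\
\gamma_3&\gamma_4\end{smallmatrix}\right)\in\Gamma$ we write
$(f|\gamma)(\tau)=\det(\gamma_3\tau+\gamma_4)^{-k}f(\gamma\tau)$.

The decomposition that defines $X$ consists of the cones over the faces of
the convex hull $\Pi$ of the primitive integral positive semi-definite
forms of rank $1$. Its rays are spanned by these forms, which make up one
$GL_g(\Z)$-orbit. We use the following general facts from \cite{FC}; for
projective decompositions that are not smooth, see also \cite{L}.

\medskip
\noindent(a) \cite[IV.5]{FC} The scheme $X$ is normal, and is flat and
proper over $\Z$, and $A_g$ is dense in it. It is the coarse space of a
stack over which the universal abelian scheme extends to a semi-abelian
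scheme, and $M$ is the determinant of the invariant differentials. Since
there is one orbit of rays, $D$ is irreducible. It dominates $\Spec\Z$,
and where the torus rank is $1$ it is defined by the period
$q=\e(\tau_{gg})$.

\smallskip
\noindent(b) \cite[V.1--2]{FC} The class $M$ is the pullback of an ample
class under the morphism $\pi:X\to A_g^{Sat}$ to the Satake
compactification. The latter is a union of strata $A_r$, for
$0\le r\le g$, and the restriction of a modular form to $A_r$ is given by
Siegel's operator
$(\Phi f)(\tau')=\lim_{t\to\infty}f(\diag(\tau',it1_{g-r}))$.

\smallskip
\noindent(c) \cite[IV.6, V.1]{FC} For $n\ge3$ the moduli scheme $A_{g,n}$
of level $n$ is smooth over $\Z[1/n,\zeta_n]$, with geometrically
irreducible fibres. A modular form of weight $k$ and level $n$ (or level
$1$) is a section of $kM$ over a $\Z[1/n,\zeta_n]$-algebra (or any ring)
$R\subset\C$ if and only if its Fourier coefficients lie in $R$, and
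Fourier expansion commutes with reduction. At level $1$ these sections
extend over the compactifications.

\smallskip
\noindent(d) \cite[IV.2]{AMRT}, \cite[V.5]{FC} If $\phi$ is a polarization
function for the decomposition, then the boundary divisor whose
multiplicities are the values of $\phi$ on the primitive generators of the
rays is $\Q$-Cartier, and its negative is $\pi$-ample.

\begin{lemma}\label{start}
$aM-D$ is ample over $\Z$ for all $a\gg0$.
\end{lemma}

\begin{proof}
Let $\phi$ be homogeneous of degree $1$ and equal to $1$ on the faces of
$\Pi$. It is invariant, positive, rational and concave, and its domains of
linearity are the maximal cones. So a multiple of $\phi$ is a polarization
function. The divisor attached to $\phi$ is $D$, so that $-D$ is
$\pi$-ample by (d). Now use (b).
\end{proof}

\begin{lemma}\label{curve}
Over an algebraically closed field there is a curve $C_1$ in $X$ with
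$M.C_1>0$ and $(12M-D).C_1=0$.
\end{lemma}

\begin{proof}
This is the usual example. Fix a principally polarized $(g-1)$-fold $B$
and map the compactified $j$-line to $X$ by $E\mapsto B\times E$. By (a),
$M$ pulls back to the class of elliptic modular forms of weight $1$, and
$D$ to the divisor of the Tate parameter. The discriminant has weight
$12$, and its only zero is a simple one at the cusp.
\end{proof}

To work with classical formulae in all characteristics, we fix a prime $p$
and an isomorphism of fields $\C\cong\overline{\Q}_p$. \emph{From now on
$|\cdot|$ is the resulting $p$-adic absolute value on $\C$}, and $\sO$ is
its valuation ring. Series and limits are still taken in the complex
topology.

A point $\tau\in\fH_g$ gives an $\sO$-point of $X$, by properness; let
$\bar\tau$ be its reduction. Every closed point of $X$ over $p$ is such a
reduction, because $X$ is flat over $\Z$ and $A_g$ is dense. If $t$ is a
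local equation at $\bar\tau$ of a Cartier multiple $lD$, then set
\[
d(\tau)=|t(\tau)|^{1/l}.
\]
This is a positive $\Gamma$-invariant function on $\fH_g$.

The variety $A_\tau=\C^g/(\tau\Z^g+\Z^g)$ extends to a semi-abelian scheme
over $\sO$. Write $(2\pi i)^gdz_1\wedge\dots\wedge dz_g$ as $c$ times a
generator of the invariant $g$-forms on this scheme, and put
$h(\tau)=|c|$. For a function $f$ of weight $k$ define
\[
\|f\|(\tau)=|f(\tau)|\,h(\tau)^k.
\]
Then
\begin{equation}\label{inv}
\|f|\gamma\|(\tau)=\|f\|(\gamma\tau),\qquad\text{and}\qquad
h(N\tau)=h(\tau)\ \text{ if }p\nmid N.
\end{equation}
The first formula comes from the isomorphism $A_\tau\cong A_{\gamma\tau}$.
The second holds because the isogeny $A_{N\tau}\to A_\tau$, $z\mapsto z$,
is a factor of multiplication by $N$, and so is \'etale over $\sO$.

Suppose that $kM$ and $mD$ are Cartier, with $m\ge0$. By (a) and (c), the
sections of $kM-mD$ over $\sO$ are the forms
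$s=\sum c(T)\e(\tr T\tau)$ of level $1$ and weight $k$ such that every
$c(T)$ lies in $\sO$ and $c(T)=0$ when $T_{gg}<m$. For such a section the
definitions give
\begin{equation}\label{gen}
\|s\|(\tau)\le d(\tau)^m,\quad
\text{with equality if and only if $s$ generates at $\bar\tau$.}
\end{equation}
We need a version of this at higher level.

\begin{definition}
A holomorphic function $f$ on $\fH_g$, with a weight $k$, is an
\emph{integral form} if some power of it is a modular form of some level
and every $f|\gamma$ has an expansion $\sum c(T)\e(\tr T\tau)$ with
$c(T)\in\sO$, where $T$ runs over positive semi-definite rational matrices
of bounded denominator. The least $T_{gg}$ with $c(T)\ne0$ is denoted by
$\ord(f|\gamma)$. We say that $f$ has \emph{order at least $\mu$
everywhere} if $\ord(f|\gamma)\ge\mu$ for all $\gamma\in\Gamma$.
\end{definition}

If $f$ is an integral form and $l$ is sufficiently divisible, then $f^l$
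has finitely many translates $f_i$ under $\Gamma$. Their elementary
symmetric functions $s_j$ are integral forms of level $1$ and weight
$jlk$. By the Newton polygon and (\ref{inv}),
\begin{equation}\label{newton}
\max_j\|s_j\|(\tau)^{1/j}=\max_i\|f_i\|(\tau)
=\max_{\gamma\in\Gamma}\|f\|(\gamma\tau)^l .
\end{equation}

\begin{lemma}\label{descent}
Suppose that $f$ is an integral form of weight $k$ that has order at least
$\mu$ everywhere, where $\mu\in\Q_{\ge0}$. Then $\|f\|\le d^\mu$. If
equality holds at $\tau$, then some positive multiple of $kM-\mu D$ has a
section over $\Z$ that does not vanish at $\bar\tau$.
\end{lemma}

\begin{proof}
Each $s_j$ is a section of $jl(kM-\mu D)$ over $\sO$. So (\ref{gen}) and
(\ref{newton}) give the inequality, and show that in the case of equality
some $s_j$ generates at $\bar\tau$. By flat base change, $s_j$ is an
$\sO$-linear combination of sections over $\Z$.
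\end{proof}

\section{$12M-D$ is nef}

In this section $N$ is an odd prime different from $p$ and $aM-D$ is
semi-ample over $\Z$. Write $a=k/m$, where $kM$ and $mD$ are Cartier and
$kM-mD$ is generated by finitely many sections $F_i$ over $\Z$. By
(\ref{gen}),
\begin{equation}\label{max}
\max_i\|F_i\|=d^m.
\end{equation}
Say that $\gamma\in\Gamma$ is of the \emph{first kind} if the last column
of $\gamma_3$ is divisible by $N$, and of the \emph{second kind}
otherwise. The proof of Theorem \ref{step} has three steps.

\smallskip
\noindent(1) The substitution $\tau\mapsto N\tau$ preserves weights, and
multiplies the order of vanishing by $N$ at the cusps of the first kind.

\noindent(2) There are products of theta constants whose slope is
close to $12$, or less, at all the cusps of the second kind.

\noindent(3) One of these products is a unit at some point above any given
point of $X$.

\begin{lemma}\label{isogeny}
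Let $F$ be a section of $kM-mD$ over $\Z$ and put $F^*(\tau)=F(N\tau)$.
Then $F^*$ is an integral form of weight $k$, and
\[
\ord(F^*|\gamma)\ge
\begin{cases}
mN&\text{if $\gamma$ is of the first kind,}\\
m/N&\text{if $\gamma$ is of the second kind.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $F=\sum c(T)\e(\tr T\tau)$. The set of $T$ with $c(T)\ne0$ is stable
under $GL_g(\Z)$, so these $T$ satisfy $\tp{x}Tx\ge m$ for every non-zero
$x\in\Z^g$.

The function $F^*$ is a modular form of level $N$. Put
$\nu=\diag(N1_g,1_g)$. Since $\Gamma$ is transitive on rational Lagrangian
subspaces, we can write $\nu\gamma=\gamma'\beta$, where $\gamma'\in\Gamma$
and
$\beta=\left(\begin{smallmatrix}\beta_1&\beta_2\\0&\beta_4
\end{smallmatrix}\right)$ is integral, with $\tp{\beta_1}\beta_4=N1_g$.
Then
\[
(F^*|\gamma)(\tau)=(\det\beta_4)^{-k}\,
F\bigl((\beta_1\tau+\beta_2)\,\tp{\beta_1}/N\bigr).
\]
As $\det\beta_4$ divides $N^g$, the Fourier coefficients lie in $\sO$. The
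indices that occur are the matrices $\tp{\beta_1}T\beta_1/N$ with
$c(T)\neq0$. The last diagonal entry of such a matrix is $\tp{x}Tx/N$,
where $x\ne0$ is the last column of $\beta_1$, and so is at least $m/N$.
If $\gamma$ is of the first kind, then the $g$th column of $\nu\gamma$ is
divisible by $N$, and hence so is that of $\beta$. Then $x\in N\Z^g$ and
the entry is at least $mN$.
\end{proof}

\begin{corollary}\label{distance}
$d(N\tau)\ge d(\tau)^N$ for all $\tau$.
\end{corollary}

\begin{proof}
Each $F_i^*$ has order at least $m/N$ everywhere. So, by (\ref{max}),
(\ref{inv}) and Lemma \ref{descent},
\[
d(N\tau)^m=\max_i\|F_i^*\|(\tau)\le d(\tau)^{m/N}.
\]
That is, $d(N\tau)^N\le d(\tau)$. Now replace $\tau$ by $-(N\tau)^{-1}$
and use the invariance of $d$ under $\tau\mapsto-\tau^{-1}$.
\end{proof}

For $\xi=(u,v)\in\Q^g\times\Q^g$, regarded as a column vector, put
\[
\theta_\xi(\tau)=\sum_{x\in u+\Z^g}
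\e\bigl(\tfrac12\tp{x}\tau x+\tp{x}v\bigr),
\qquad\vartheta_\xi=\theta_\xi^2 .
\]
Up to a root of unity these depend only on $\xi$ modulo $\Z^{2g}$. Give
$\vartheta_\xi$ the weight $1$. The transformation formula
\cite[II.5, V.1]{I} says that
\begin{equation}\label{theta}
\vartheta_\xi|\gamma=\zeta\,\vartheta_{\tp{\gamma}\xi+\epsilon(\gamma)},
\end{equation}
where $\epsilon(\gamma)\in\frac12\Z^{2g}$ does not depend on $\xi$ and
$\zeta$ is a root of unity whose order is bounded in terms of the
denominator of $\xi$. So $\vartheta_\xi$ is an integral form. The series
shows that $\ord\vartheta_\xi\ge\langle u_g\rangle^2$, where
$\langle t\rangle$ is the distance from $t$ to $\Z$. Define an integral
form of weight $N^g$ by
\[
G_\xi=\prod_{w\in\{0,\dots,N-1\}^g}\vartheta_{(u,\,v+w/N)} .
\]

\begin{lemma}\label{twelve}
If $\gamma$ is of the second kind, then
$\ord(G_\xi|\gamma)\ge(N^g-N^{g-2})/12$.
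\end{lemma}

\begin{proof}
Let $c$ be the last column of $\gamma_3$. By (\ref{theta}), the factor of
$G_\xi|\gamma$ indexed by $w$ has order at least
$\langle t+\tp{c}w/N\rangle^2$, where $t$ is independent of $w$. Since
$c\not\equiv0$ modulo $N$, the numbers $t+\tp{c}w/N$ are evenly
distributed over the $N$ classes in $(t+\frac1N\Z)/\Z$. The
representatives of these classes in $[-\frac12,\frac12)$ form an
arithmetic progression with difference $1/N$. Their mean square is at
least their variance, which is $(1-N^{-2})/12$.
\end{proof}

It remains to choose $\xi$. Note that $\|\vartheta_\xi\|\le1$, by Lemma
\ref{descent} with $\mu=0$. The next two results do not involve $a$, and
hold in every genus.

\begin{lemma}\label{good}
If $A_\tau$ has good reduction, then $\|G_\xi\|(\tau)=1$ for some $\xi$.
\end{lemma}

\begin{proof}
In a principally polarized abelian scheme, let $Z$ denote the union of the
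zero section and all the symmetric theta divisors. These divisors are
parametrized by a finite scheme over the base, a torsor under the
$2$-torsion \cite[IV.7]{FC}. So $Z$ is closed and contains no fibre.

Points of order prime to $2p$ are dense in the reduction of $A_\tau$, so
we can choose one whose translates by the $N$-torsion all lie outside $Z$.
Lift it to $\tau u+v$, where $\xi=(u,v)\in\frac1n\Z^{2g}$ and $n$ is a
multiple of $N$ prime to $2p$. Then every factor of $G_\xi$ is of the form
$\vartheta_\eta$, where $\eta\in\frac1n\Z^{2g}$ labels a torsion point
whose reduction is outside $Z$. In particular, $\eta\notin\Z^{2g}$. Fix
such an $\eta$ and put
\[
P=\prod_{\epsilon\in\{0,1/2\}^{2g}}\vartheta_{\eta+\epsilon}.
\]
It is enough to show that $\|P\|(\tau)=1$, since no factor has norm
greater than $1$.

By (\ref{theta}), the principal congruence subgroup of level $n$ permutes
the factors of $P$ up to roots of unity. So, by (c), some power $P^l$ is a
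section of a multiple of $M$ on $A_{g,n}$, over the integers of a finite
extension of $\Q_p$.

This section is not zero on the special fibre. To check this we may apply
$\tau\mapsto-\tau^{-1}$, and so assume that $\eta=(u',v')$ with
$u'\notin\Z^g$. As $n$ is odd, no coset of $\Z^g$ in $u'+\frac12\Z^g$
contains a pair of opposite vectors. Therefore the non-zero Fourier
coefficients of each $\theta_{\eta+\epsilon}$ are roots of unity. Fourier
series over $\overline{\F}_p$ form an integral domain, so the expansion of
$P^l$ has non-zero reduction.

Since $A_{g,n}$ is smooth with irreducible special fibre, it follows that
the zero locus of $P^l$ is the closure of its zero locus in characteristic
$0$. At a complex zero of $P$ the torsion point labelled by $\eta$ lies on
a symmetric theta divisor. So the whole zero locus is contained in the
closed set where that torsion section meets $Z$. By our choice, the
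reduction of $\tau$ is not in this set.
\end{proof}

\begin{proposition}\label{unit}
For every $\tau\in\fH_g$ there are $\xi\in\Q^{2g}$ and $\gamma\in\Gamma$
such that $\|G_\xi\|(\gamma\tau)=1$.
\end{proposition}

\begin{proof}
The point $\pi(\bar\tau)$ lies in some stratum $A_r$, where it is the
reduction of a point $\tau'\in\fH_r$ such that $A_{\tau'}$ has good
reduction. Lemma \ref{good}, in genus $r$, gives $\xi'=(u',v')$ with
$\|G_{\xi'}\|(\tau')=1$. (If $r=0$, read $G_{\xi'}=1$.) Extend $u'$ and
$v'$ by zeroes to get $\xi\in\Q^{2g}$. From the series,
$\Phi G_\xi=G_{\xi'}^{N^{g-r}}$.

Let $f_i$ and $s_j$ be as in (\ref{newton}), for $f=G_\xi$. The $\Phi s_j$
are the elementary symmetric functions of the $\Phi f_i$, one of which has
norm $1$ at $\tau'$. So $\|\Phi s_j\|(\tau')\ge1$ for some $j$, by the
Newton polygon, and this $\Phi s_j$ does not vanish at the reduction of
$\tau'$. By (b), $s_j$ does not vanish at $\pi(\bar\tau)$, which means
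that $\|s_j\|(\tau)=1$. Now (\ref{newton}) and the bound $\|G_\xi\|\le1$
give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Take a closed point $x$ of $X$ over $\Z[1/N]$, let $p$ be its residue
characteristic, and write $x$ as the reduction of $\tau\in\fH_g$. By
Proposition \ref{unit} we can assume, after moving $\tau$ in its
$\Gamma$-orbit, that $\|G_\xi\|(\tau)=1$. By (\ref{max}) there is an
$F=F_i$ with $\|F\|(N\tau)=d(N\tau)^m$. Put
\[
H=(F^*)^{N^{g-1}}\,G_\xi^{12m}\qquad\text{and}\qquad\mu=mN^g.
\]
Then $H$ is an integral form of weight $kN^{g-1}+12mN^g=(12+a/N)\mu$. By
Lemmas \ref{isogeny} and \ref{twelve}, $\ord(H|\gamma)$ is at least
\begin{align*}
N^{g-1}\cdot mN&=\mu&&\text{for $\gamma$ of the first kind,}\\
N^{g-1}\cdot m/N+m(N^g-N^{g-2})&=\mu&&\text{for $\gamma$ of the second kind.}
\end{align*}
So $H$ has order at least $\mu$ everywhere. On the other hand, by
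(\ref{inv}) and Corollary \ref{distance},
\[
\|H\|(\tau)=d(N\tau)^{mN^{g-1}}\ge d(\tau)^\mu .
\]
Thus equality holds in Lemma \ref{descent}, and $x$ is not in the stable
base locus of $(12+a/N)M-D$. This locus is closed, so over $\Z[1/N]$ it is
empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $a>12$; by convexity we can take $a$ to be rational. By Lemma
\ref{start} there is an integer $a_0>a$ such that $a_0M-D$ is ample. Let
$N$ be an odd prime so large that $a_1=12+a_0/N<a$. Then $aM-D$ is a
combination, with positive coefficients, of $a_0M-D$ and $a_1M-D$. The
second of these is semi-ample over $\Z[1/N]$, by Theorem \ref{step}, so
$aM-D$ is ample over $\Z[1/N]$. Two choices of $N$ show that it is ample
over $\Z$.

It is therefore ample over every field $K$. (The compactification formed
directly over $K$ is finite over $X\otimes K$, so that it does not matter
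which of the two is meant.) Letting $a$ tend to $12$ shows that $12M-D$ is
nef. Conversely, Lemma \ref{curve} gives $(aM-D).C_1=(a-12)M.C_1$, which
is negative if $a<12$ and zero if $a=12$.
\end{proof}

\begin{remark}\label{A7}
The arXiv version of \cite[\S2]{SB1}, and \cite[Theorem 3.1(5)]{SB2}, use
the assertion that the perfect cones of rank $r+1$ having a given maximal
perfect cone of rank $r$ as a facet are all equivalent. As stated, this
fails for $r=7$. Let $\Lambda\subset\Z^8$ be the root lattice of type
$\mathsf A_7$ and put $x=\frac12(1,1,1,1,-1,-1,-1,-1)$, so that
$2x\in\Lambda$ and every vector in $x+\Lambda$ has square length at least
$2$. In $(\Lambda\otimes\mathbb R)\oplus\mathbb R$ consider the lattices
\[
\Lambda+\Z\,(0,\sqrt2)\qquad\text{and}\qquad\Lambda+\Z\,(x,1/\sqrt2).
\]
Each contains $\Lambda$ primitively, and in each the minimal vectors are
the roots of $\Lambda$ together with $\pm(0,\sqrt2)$. So both define cones
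that have the cone of $\Lambda$ as a facet. These cones are inequivalent,
because the minimal vectors generate the first lattice but a sublattice of
index $2$ in the second. We have not examined how the earlier arguments
should be adjusted; the proof above makes no use of the assertion.
\end{remark}

\section{Canonical models and higher level}

We recall briefly how the other main conclusions of \cite{SB1} follow from
Theorem \ref{main}. The deductions are those of that paper.

For rational $a>12$ the Siegel modular forms of slope $a$ with Fourier
coefficients in $\Z$ make up the section ring of an ample class, so this
ring is finitely generated. If $n$ is invertible on the base, then the
finite surjection $A_{g,n}^F\to A_g^F$ pulls $D$ back to $nD^{(n)}$, where
$D^{(n)}$ is the reduced boundary. So $aM-D^{(n)}$ is ample exactly when
$a>12/n$ and nef exactly when $a\ge12/n$.

The statements about canonical models need a further, local, result, which
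we quote and do not reprove: over $\C$, and for $g\ge5$, the variety
$A_g^F$ has canonical singularities and canonical class $(g+1)M-D$
\cite{T}, \cite{SB1}, \cite{AS}. Given this, $A_g^F$ is the relative
canonical model of $A_g^{Sat}$ for $g\ge5$, since $-D$ is $\pi$-ample, and
Theorem \ref{main} shows that it is the canonical model of $A_g$ for
$g\ge12$. For $g=11$ the canonical class is nef, by Theorem \ref{main},
and big \cite{T}, so it is semi-ample by the base point free theorem
\cite{CKM}. Since the Picard number is $2$ \cite{M}, the morphism to the
canonical model is the contraction of the ray spanned by $C_1$.

\end{document}
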